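\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{On unimodular tensor categories that need not be finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lx}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ev}{\mathrm{ev}}
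\newcommand{\coev}{\mathrm{coev}}
\newcommand{\env}{\mathsf{env}}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{abstract}
Let $\C$ be a tensor category over a perfect field $k$ with $\End(\one)=k$. The forgetful functor from the monoidal center of the ind-completion of $\C$ has a left adjoint $L$ and a right adjoint $R$. For finite $\C$, Shimizu proved that unimodularity is equivalent to each of the conditions $L\cong R$, $L(\one)\cong L(\one)^\vee$ and $\Hom(\one,L(\one))\neq0$. We remove the finiteness hypothesis: each of these conditions holds if and only if $\C$ is finite and unimodular. We then characterize unimodularity alone. There is a canonical monomorphism $L(-\ot D)\to R$, invertible exactly when $\C$ is finite, and $\C$ is unimodular if and only if $L(\one)$ is a co-Frobenius coalgebra in the center. A pivotal or braided $\C$ with enough projectives is unimodular as soon as $L(\one)$ embeds in its dual. An example shows that this last criterion fails for general $\C$ with enough projectives.
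\end{abstract}

\maketitle

\section{Introduction}

Integrals for a Hopf algebra $H$ come in two kinds, which behave differently when $H$ is infinite-dimensional. A non-zero integral \emph{in} $H$ exists only if $\dim H<\infty$ \cite{Sw}. A non-zero integral \emph{on} $H$, the counterpart of a Haar measure, exists precisely when $H$ is a co-Frobenius coalgebra \cite{Lin}. The second kind is all that one needs to define a modular element, and hence unimodularity.

Etingof, Nikshych and Ostrik \cite{ENO} attached an invertible object $D$ to every finite tensor category $\C$, which is called unimodular if $D\cong\one$. Shimizu \cite{Sh1} found that $D$ can be read off from the monoidal center. The adjoints $L$ and $R$ of the forgetful functor $U$ satisfy $R\cong L(-\ot D)$, and unimodularity is equivalent to $L\cong R$ and to several duality properties of $L$ and $R$ \cite[Theorem~4.10]{Sh1}. This theorem has since been extended to tensor functors \cite{Sh2,FSS,JY} and to module categories \cite{Ya}, in each case for finite categories. On the other hand, Shibata and Shimizu \cite{SS} have defined $D$, and proved the Radford $S^4$-formula, for all tensor categories with simple unit and enough projective objects. We know of no version of Shimizu's theorem for infinite tensor categories, and the purpose of this paper is to give one.

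The ordinary center $\Z(\C)$ is too small for this purpose, since $\Z(\C)\to\C$ is an equivalence for some infinite $\C$ \cite{ES}. We use instead the center $\Z$ of the ind-completion $\hC$. The functor $U:\Z\to\hC$ always has adjoints $L$ and $R$, and every $M\in\Z$ has a dual $M^\vee$, its internal Hom into $\one$. For finite $\C$ these extend the functors and duals of \cite{Sh1}. As in \cite{Sh1}, the unit object need not be simple, and we assume that $\C\boxtimes\C^{\mathsf{rev}}$ is rigid, which is automatic over a perfect field.

Section~\ref{sec:prelim} fixes conventions. In Section~\ref{sec:monad} we attach a \emph{support} to each subobject of the coend $\int^X X^*\ot V\ot X$ and determine the supports of central subobjects (Lemma~\ref{lem:key}). This replaces the argument of \cite{Sh1}, which dualizes an algebra that has infinite length in our setting. In Section~\ref{sec:finite} we deduce our first main theorem.

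\begin{theorem*}[Theorem~\ref{thm:A}]
For a tensor category $\C$, consider the following conditions.
\begin{enumerate}
\item $\C$ is finite and unimodular.
\item $L\cong R$.
\item $L(V^*)\cong L(V)^\vee$ naturally in $V\in\C$.
\item $R(V^*)\cong R(V)^\vee$ naturally in $V\in\C$.
\item $L(\one)\cong L(\one)^\vee$.
\item $R(\one)\cong R(\one)^\vee$.
\item $\Hom_\Z(\one,L(\one))\ne0$.
\end{enumerate}
Then \textup{(1)}, \textup{(2)}, \textup{(3)} and \textup{(5)} are equivalent. They are equivalent to \textup{(7)} if $\one$ is simple, and to each of \textup{(4)} and \textup{(6)} if $\C$ has enough projective objects.
\end{theorem*}

Thus finiteness is a conclusion rather than a hypothesis, and (5) and (6) do not require a simple unit. The theorem has antecedents for Hopf algebras. For categories of comodules, the fact that (7) forces finiteness is Sweedler's theorem quoted above. Caenepeel, Militaru and Zhu \cite{CMZ} showed that the forgetful functor from Yetter--Drinfeld modules to $H$-modules is Frobenius exactly when $H$ is finite-dimensional and unimodular.

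The theorem says nothing positive about infinite unimodular categories. These are treated in Section~\ref{sec:infinite}, where we assume $\End(\one)=k$. The isomorphism $L(-\ot D)\cong R$ survives as a canonical monomorphism, which is invertible only for finite $\C$ (Theorem~\ref{thm:norm}). This leads to the second main theorem.

\begin{theorem*}[Theorem~\ref{thm:B}]
For a tensor category $\C$ with $\End(\one)=k$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\C$ is unimodular.
\item[(b)] There is a non-zero $\Z$-linear natural transformation $L\to R$.
\item[(c)] The coalgebra $L(\one)$ in $\Z$ is co-Frobenius.
\end{enumerate}
If $\C$ has enough projective objects, one may add:
\begin{enumerate}
\item[(d)] $L(\one)$ has a non-degenerate symmetric pairing.
\end{enumerate}
If moreover $(-)^{**}\cong\id_\C$ as functors, for instance if $\C$ is pivotal or braided, one may add:
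\begin{enumerate}
\item[(e)] $L$ is isomorphic to a subfunctor of $R$.
\item[(f)] $L(\one)$ is isomorphic to a subobject of $L(\one)^\vee$.
\end{enumerate}
\end{theorem*}

For finite $\C$, the equivalence of (a) and (c) is dual to \cite[Theorem~6.1]{Sh1}, and isomorphisms of adjoints that respect module structures, as in (b), are studied in \cite{FLP,JY}.

Section~\ref{sec:examples} shows that the hypotheses are needed. The rigidity of $\C\boxtimes\C^{\mathsf{rev}}$ cannot be dropped from the first theorem, even for finite $\C$. The existence of projective objects cannot be dropped from either theorem. The remaining condition of \cite[Theorem~4.10]{Sh1}, namely $\Hom_\Z(R(\one),\one)\ne0$, holds for some infinite semisimple categories. Finally, we construct a non-unimodular category with enough projective objects that satisfies (f). Two questions are left open: whether the rigidity assumption is needed when $\End(\one)=k$, and whether the hypothesis on $(-)^{**}$ is needed for (e).

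\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}

We work over a field $k$, and our general reference is \cite{EGNO}. Functors are $k$-linear, monoidal categories are strict, and in tensor products of morphisms we write $X$ for $\id_X$. The left dual $X^*$ comes with $\ev_X:X^*\ot X\to\one$ and $\coev_X:\one\to X\ot X^*$. Right duals ${}^*X$ are chosen so that ${}^*(X^*)=X=({}^*X)^*$. Morphisms that correspond under the adjunctions
\[
X^*\ot(-)\dashv X\ot(-)\dashv{}^*X\ot(-),\qquad (-)\ot{}^*X\dashv(-)\ot X\dashv(-)\ot X^*
\]
are called \emph{mates}.

A \emph{tensor category} is a non-zero, essentially small, $k$-linear abelian rigid monoidal category $\C$ with bilinear tensor product, in which objects have finite length and Hom spaces have finite dimension. The tensor product is exact, and $\one=\one_1\oplus\dots\oplus\one_m$ with pairwise non-isomorphic simple $\one_i$. If $\one$ is simple, then $\ev_X$ is epic for $X\neq0$, and tensoring with a non-zero object is faithful.

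The category $\C$ is \emph{finite} if it has enough projective objects and finitely many simple objects up to isomorphism. Equivalently, $\C=\langle W\rangle$ for some $W\in\C$, where $\langle W\rangle$ consists of the subquotients of the objects $W^{\oplus n}$ \cite[2.14]{De}.

\subsection{Ind-completions}

As an abelian category, the ind-completion $\hC$ is the category of all comodules over a coalgebra \cite[\S1.9]{EGNO}. Thus it is a Grothendieck category, $\C$ is its subcategory of objects of finite length, and every object is the directed union of its subobjects in $\C$. The tensor product extends to $\hC$, where it is exact and preserves colimits in each variable. For $V\in\C$, the functor $V\ot(-)$ has an exact left adjoint, so it preserves injective objects of $\hC$.

An unadorned $\Hom$ is taken in $\hC$. We write $E\cdot V$ for the tensor product of a vector space $E$ and an object $V$. Recall that a contravariant functor on a Grothendieck category is representable if it takes colimits to limits.

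\subsection{Monoidal center}

Let $\Z=\Z(\hC)$. Its objects are the objects $M\in\hC$ equipped with natural isomorphisms $\sigma_M(X):M\ot X\to X\ot M$ satisfying
\[
\sigma_M(X\ot Y)=(X\ot\sigma_M(Y))(\sigma_M(X)\ot Y).
\]
It suffices to give $\sigma_M(X)$ for $X\in\C$, because it then extends uniquely to $\hC$. For $X\in\C$ one has
\begin{equation}\label{eq:inverse}
\sigma_M(X^*)^{-1}=(\ev_X\ot M\ot X^*)(X^*\ot\sigma_M(X)\ot X^*)(X^*\ot M\ot\coev_X).
\end{equation}
The category $\Z$ is abelian, and it is braided by $\sigma_M(N)$. The forgetful functor $U:\Z\to\hC$ is faithful and exact and creates colimits. We often omit it from the notation. The objects of $\Z$ that have finite length in $\hC$ form the ordinary center $\Z(\C)$.

\section{The central Hopf monad}\label{sec:monad}

\subsection{General assumptions}

The Deligne tensor product $\C^\env=\C\boxtimes\C^{\mathsf{rev}}$ is a monoidal category. It acts on $\C$, right exactly in each variable, by $(V\boxtimes W)\triangleright X=V\ot X\ot W$. Following \cite[(4.1)]{Sh1}, we assume in Sections~\ref{sec:monad}--\ref{sec:infinite} that
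\begin{equation}\label{eq:env}
\text{$\C^\env$ is rigid.}
\end{equation}
This is true if $k$ is perfect \cite[5.17]{De}. It is also true, over any field, for the finite-dimensional comodules over a Hopf algebra with bijective antipode.

\subsection{Coends of left exact functors}

Let $\Lx$ be the category of left exact functors $\C\to\hC$. Kernels and intersections in $\Lx$ are computed objectwise. For $G\in\Lx$ put
\[
\Theta(G)=\int^{X\in\C}X^*\ot G(X)\in\hC .
\]
The mates $\partial_G(X):G(X)\to X\ot\Theta(G)$ of the universal morphisms give a bijection
\begin{equation}\label{eq:Theta}
\Hom(\Theta(G),W)\cong\Nat(G,(-)\ot W),\qquad f\mapsto\big((X\ot f)\,\partial_G(X)\big)_X .
\end{equation}
Hence $\Theta$ is a left adjoint and preserves colimits. By \eqref{eq:Theta} and the Yoneda lemma,
\begin{equation}\label{eq:Yoneda}
\Theta(\Hom(Y,-)\cdot W)\cong Y^*\ot W\qquad(Y\in\C,\ W\in\hC).
\end{equation}
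The next lemma rests on the ind-version of the equivalence in \cite[Lemma~3.4]{Sh1}.

\begin{lemma}\label{lem:Theta}
The following statements hold.
\begin{enumerate}
\item $\Lx$ is a Grothendieck category in which every object is the union of its subobjects of finite length. If $G\in\Lx$ has finite length, then all its values lie in $\langle W\rangle$ for a single $W\in\C$.
\item $\Theta$ is exact. If $\End(\one)=k$, it is also faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
Ind-objects of an abelian category are the left exact contravariant functors from it to vector spaces. By the universal property of $\boxtimes$, the ind-objects of $\C^\env$ are therefore the functors on $\C^{\mathsf{op}}\times\C^{\mathsf{op}}$ that are left exact in each variable. Sending $G$ to $(V,W)\mapsto\Hom(W,G({}^*V))$ thus identifies $\Lx$ with the ind-completion of $\C^\env$. The object $V\boxtimes W$ corresponds to $\Hom({}^*V,-)\cdot W$. An object of $\C^\env$ is a finite-dimensional comodule over a tensor product of two finite-dimensional coalgebras, so it embeds in some $V\boxtimes W$. This proves (1).

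By \eqref{eq:Yoneda}, $\Theta$ is the ind-extension of the right exact functor $E\mapsto E\triangleright\one$ on $\C^\env$. That functor is also left exact, because $\Hom(X,E\triangleright\one)\cong\Hom(E^*\triangleright X,\one)$ by \eqref{eq:env}. So $\Theta$ is exact. If $\End(\one)=k$, then the unit of $\C^\env$ is simple. For $E\ne0$ we get an epimorphism $E^*\triangleright(E\triangleright\one)\to\one$, whence $E\triangleright\one\neq0$. An exact functor that kills no non-zero object is faithful.
\end{proof}

For $G\in\Lx$ and $Y\in\C$, define $G\ot Y=G(-)\ot Y$ and $G_Y=G(-\ot Y)$. Since $(-)\ot Y$ preserves coends, we identify $\Theta(G\ot Y)$ with $\Theta(G)\ot Y$. Let
\[
s_{G,Y}:\Theta(G_Y)\to Y\ot\Theta(G)
\]
be the morphism corresponding to $\partial_G(-\ot Y)$ under \eqref{eq:Theta}. It is natural in $G$ and $Y$.

\begin{lemma}\label{lem:s}
The morphism $s_{G,Y}$ is invertible.
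\end{lemma}

\begin{proof}
For $W\in\hC$, precomposition with $s_{G,Y}$ is the composite of the bijections
\begin{align*}
\Hom(Y\ot\Theta(G),W)&\cong\Hom(\Theta(G),{}^*Y\ot W)\cong\Nat(G,(-)\ot{}^*Y\ot W)\\
&\cong\Nat(G_Y,(-)\ot W)\cong\Hom(\Theta(G_Y),W),
\end{align*}
where the third one comes from $(-)\ot{}^*Y\dashv(-)\ot Y$. Indeed, by the zigzag identity the first three send $f$ to $\big((X\ot f)\,\partial_G(X\ot Y)\big)_X$.
\end{proof}

\subsection{The adjoints of the forgetful functor}

This subsection adapts the description of the center in \cite{DS,BV} to $\hC$. It does not use \eqref{eq:env}.

For $V\in\hC$ let $H_V=V\ot(-)\in\Lx$. Write $T(V)=\Theta(H_V)$, $\partial_V=\partial_{H_V}$, and $\eta_V=\partial_V(\one):V\to T(V)$. Since $(H_V)_Y=H_V\ot Y$, Lemma~\ref{lem:s} gives an isomorphism $\sigma(Y)=s_{H_V,Y}:T(V)\ot Y\to Y\ot T(V)$. It is characterized by
\begin{equation}\label{eq:sigma}
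(X\ot\sigma(Y))(\partial_V(X)\ot Y)=\partial_V(X\ot Y)\qquad(X\in\C).
\end{equation}
It follows that $\sigma$ is a half-braiding and that
\begin{equation}\label{eq:partial}
\partial_V(Y)=\sigma(Y)(\eta_V\ot Y).
\end{equation}
Put $L(V)=(T(V),\sigma)$. Given $M\in\Z$ and $f:V\to UM$, the family $\sigma_M(X)(f\ot X)$ defines a morphism $\tilde f:T(V)\to M$ with $\tilde f\eta_V=f$. By \eqref{eq:sigma} it is a morphism in $\Z$, and by \eqref{eq:partial} it is the only morphism in $\Z$ with this property. So $L\dashv U$ with unit $\eta$, and $T=UL$ is the central Hopf monad.

The objects $L(X)$ with $X\in\C$ generate $\Z$, so $\Z$ is a Grothendieck category. Hence $U$ has a right adjoint $R$, whose counit we denote by $\varepsilon:UR\to\id$. Likewise each $M\in\Z$ has a \emph{dual} $M^\vee$, defined by
\[
\Hom_\Z(N,M^\vee)\cong\Hom_\Z(N\ot M,\one)\qquad(N\in\Z).
\]
For $M\in\Z(\C)$ this is the left dual $M^*$.

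\begin{lemma}\label{lem:dual}
Let $M\in\Z$.
\begin{enumerate}
\item For $V\in\hC$, the morphism $p_{M,V}:L(M\ot V)\to M\ot L(V)$ in $\Z$ defined by $p_{M,V}\,\eta_{M\ot V}=M\ot\eta_V$ is invertible.
\item $L(V)^\vee\cong R(V^*)$ naturally in $V\in\C$.
\item $\Hom(V,U(M^\vee))\cong\Hom(UM,V^*)$ for $V\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:partial},
\begin{equation}\label{eq:p}
(X\ot p_{M,V})\,\partial_{M\ot V}(X)=(\sigma_M(X)\ot T(V))(M\ot\partial_V(X)).
\end{equation}
By \eqref{eq:inverse}, this says that $p_{M,V}$ is the morphism of coends induced by the isomorphisms $\sigma_M(X^*)^{-1}\ot V\ot X$. This proves (1). Part (2) follows from
\[
\Hom_\Z(N\ot L(V),\one)\cong\Hom(UN\ot V,\one)\cong\Hom_\Z(N,R(V^*)).
\]
The braiding gives $\Hom_\Z(L(V),M^\vee)\cong\Hom_\Z(M,L(V)^\vee)$, so (3) follows from (2).
\end{proof}

\subsection{Supports}

If $G\subset H$ in $\Lx$, then $\Theta(G)$ is a subobject of $\Theta(H)$, since $\Theta$ is exact.

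\begin{lemma}\label{lem:supp}
For $H\in\Lx$ and a subobject $M\subset\Theta(H)$, there is a smallest $G\subset H$ with $M\subset\Theta(G)$. If $M$ has finite length, then so does $G$.
\end{lemma}

\begin{proof}
If $M$ has finite length, then $M\subset\Theta(G)$ for some $G\subset H$ of finite length, because $\Theta$ preserves directed unions. Such a $G$ of least length is the smallest one, because $\Theta(G\cap G')=\Theta(G)\cap\Theta(G')$. For general $M$, take the sum of the $G$ attached to the subobjects of $M$ of finite length.
\end{proof}

We call this $G$ the \emph{support} of $M$ and denote it by $\supp(M)$. Both main theorems depend on the next lemma. It plays the part that the fundamental theorem of Hopf modules plays in \cite{Sw}.

\begin{lemma}\label{lem:key}
Let $V\in\hC$, and let $M$ be a subobject of $L(V)$ in $\Z$. Then $\supp(M)=H_{V'}$ for some subobject $V'\subset V$.
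\end{lemma}

\begin{proof}
Write $H=H_V$ and $G=\supp(M)$, and fix $Y\in\C$. We have $G_Y\subset H_Y=H\ot Y$. By Lemma~\ref{lem:s} and the naturality of $s$, the isomorphism $\sigma(Y)$ carries the subobject $\Theta(G_Y)\subset T(V)\ot Y$ onto $Y\ot\Theta(G)$. It also carries $M\ot Y$ onto $Y\ot M\subset Y\ot\Theta(G)$. Therefore
\[
M\ot Y\subset\Theta(G_Y).
\]

Let $q:H\ot Y\to Q$ be the quotient by $G_Y$ in $\Lx$, and let $q':H\to Q\ot Y^*$ be its mate. Then $\Theta(q')$ is the mate of $\Theta(q):T(V)\ot Y\to\Theta(Q)$. As $\Theta(q)$ vanishes on $M\ot Y$, the morphism $\Theta(q')$ vanishes on $M$. By exactness $M\subset\Theta(\ker q')$, and so $G\subset\ker q'$. Hence $q$ vanishes on $G\ot Y$. This proves
\begin{equation}\label{eq:lax}
G(X)\ot Y\subset G(X\ot Y)\qquad(X,Y\in\C).
\end{equation}

Put $V'=G(\one)$. Then $V'\ot X\subset G(X)$ by \eqref{eq:lax}. Conversely, $G(X)\ot{}^*X$ lies in $G(X\ot{}^*X)$ by \eqref{eq:lax}, and $V\ot\ev_{{}^*X}$ maps the latter into $V'$ because $G$ is a subfunctor. So the composite $G(X)\subset V\ot X\to(V/V')\ot X$ has zero mate. Thus $G(X)\subset V'\ot X$.
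\end{proof}

\section{Characterizations of unimodularity, I. Finiteness}\label{sec:finite}

\subsection{The definition of unimodularity}

\begin{definition}
A tensor category is \emph{unimodular} if it has enough projective objects and the socle of the projective cover of $\one$ is isomorphic to $\one$.
\end{definition}

For finite $\C$ this agrees with the definition in \cite{ENO,Sh1}, by \cite[Corollary~5.7]{Sh1}.

Suppose that $\C$ is finite. Then $T$ preserves $\C$ \cite[Theorem~3.6]{Sh1}, so the generators $L(X)$ of $\Z$ lie in $\Z(\C)$. Hence $\Z$ is the ind-completion of $\Z(\C)$, and $U$, $L$ and $R$ are the ind-extensions of the functors so named in \cite{Sh1}. We shall use the following results about them.

\begin{theorem}[{\cite[4.7, 4.8, 4.10, 5.6, 5.7]{Sh1}}]\label{thm:Sh}
Let $\C$ be finite, and let $D$ be the socle of the projective cover of $\one$.
\begin{enumerate}
\item $D\cong D_1\oplus\dots\oplus D_m$, where $D_i$ is a simple object of $\one_i\ot\C\ot\one_i$.
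\item $R\cong L(-\ot D)$ and $\Hom_\Z(\one,L(\one))\cong\Hom(D,\one)$.
\item If $D\cong\one$, then $L(V^*)\cong L(V)^*$ and $R(V^*)\cong R(V)^*$ naturally in $V\in\C$.
\end{enumerate}
\end{theorem}

\subsection{Central subobjects of finite length}

From now on $\C$ is again arbitrary.

\begin{lemma}\label{lem:finite}
Let $V\in\hC$, and let $M\in\Z(\C)$ be a subobject of $L(V)$ in $\Z$. Then there is $W\in\C$ such that $M\ot Y\in\langle W\rangle$ for all $Y\in\C$. In particular, if $\one$ embeds in some $L(V)$ in $\Z$, then $\C$ is finite.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:supp} and~\ref{lem:key}, $M\subset T(V')$ for some $V'$ such that $H_{V'}$ has finite length. By Lemma~\ref{lem:Theta}(1), there is $W_0\in\C$ with $V'\ot X\in\langle W_0\rangle$ for all $X\in\C$. Now $T(V')$ is a quotient of $\bigoplus_X X^*\ot V'\ot X$, and $M$ has finite length. So $M$ is a subquotient of $X_0^*\ot V'\ot X_0$ for some $X_0\in\C$. Then $M\ot Y$ is a subquotient of $X_0^*\ot(V'\ot X_0\ot Y)$, and we may take $W=X_0^*\ot W_0$.
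\end{proof}

It is observed by examples in \cite[\S2]{ES} that $\Z$ can be larger than the ind-completion of $\Z(\C)$. In fact this happens for every infinite $\C$ with simple unit.

\begin{corollary}
Suppose that $\one$ is simple and $\C$ is not finite. Then $\Hom_\Z(M,L(V))=0$ for all $M\in\Z(\C)$ and $V\in\hC$.
\end{corollary}

\begin{proof}
Otherwise, passing to an image, we may assume $0\neq M\subset L(V)$. Every $Y\in\C$ is a quotient of $M^*\ot M\ot Y$. So $\C=\langle M^*\ot W\rangle$ with $W$ as in Lemma~\ref{lem:finite}, a contradiction.
\end{proof}

\subsection{The first main theorem}

\begin{theorem}\label{thm:A}
Let $\C$ be a tensor category satisfying \eqref{eq:env}, and consider the following conditions.
\begin{enumerate}
\item $\C$ is finite and unimodular.
\item $L\cong R$.
\item $L(V^*)\cong L(V)^\vee$ naturally in $V\in\C$.
\item $R(V^*)\cong R(V)^\vee$ naturally in $V\in\C$.
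\item $L(\one)\cong L(\one)^\vee$.
\item $R(\one)\cong R(\one)^\vee$.
\item $\Hom_\Z(\one,L(\one))\ne0$.
\end{enumerate}
Then \textup{(1)}, \textup{(2)}, \textup{(3)} and \textup{(5)} are equivalent. They are equivalent to \textup{(7)} if $\one$ is simple, and to each of \textup{(4)} and \textup{(6)} if $\C$ has enough projective objects.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Sh}, (1) implies all the other conditions. Clearly (3) implies (5), and (4) implies (6). By Lemma~\ref{lem:dual}(2), condition (5) says that $L(\one)\cong R(\one)$, so (2) implies (5).

Assume (5). The unit $\one\to R(\one)$ is monic, since $\varepsilon_\one$ is a left inverse of it in $\hC$. So $\one$ embeds in $L(\one)$, and $\C$ is finite by Lemma~\ref{lem:finite}. Theorem~\ref{thm:Sh} now gives
\[
\bigoplus_i\Hom(D_i,\one_i)\cong\Hom_\Z(\one,L(\one))\cong\Hom_\Z(\one,R(\one))\cong\bigoplus_i\End(\one_i).
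\]
The space $\Hom(D_i,\one_i)$ has the dimension of $\End(\one_i)$ if $D_i\cong\one_i$, and is zero otherwise. Hence $D_i\cong\one_i$ for all $i$, and (1) holds.

Assume (7), with $\one$ simple. Then $\one$ embeds in $L(\one)$, so $\C$ is finite. By Theorem~\ref{thm:Sh}, $D$ is simple and $\Hom(D,\one)\ne0$. So (1) holds.

Finally assume (6), and suppose that $\C$ has enough projective objects. Let $P$ be the projective cover of $\one$, so that $P^*$ is the injective hull of $\one$. The functor $\Hom(P,-)$ on $\hC$ is exact and preserves colimits. Its linear dual is therefore represented by an injective object. Evaluation at simple objects shows that this object has socle $\one$, so it is $P^*$. Put $h(M)=\Hom(P,UM)$ for $M\in\Z$. Lemma~\ref{lem:dual}(3) yields
\[
h(M^\vee)\cong\Hom(UM,P^*)\cong h(M)^* .
\]
By (6), the vector space $h(R(\one))\cong h(L(\one))^*$ is isomorphic to its own dual. By the Erd\H{o}s--Kaplansky theorem it is finite-dimensional, and hence so is $h(L(\one))$.

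For a simple object $S$, let $\tau_S\subset H_\one$ be the functor taking the $S$-isotypic part of the socle. The sum of the $\tau_S$ over the isomorphism classes of simple objects is direct, so $\bigoplus_S\Theta(\tau_S)\subset T(\one)$. Since $\Hom(\Theta(\tau_S),\one)\cong\Nat(\tau_S,\id)\neq0$, we have $\Hom(P,\Theta(\tau_S))\ne0$ for each $S$. Thus there are at most $\dim h(L(\one))$ simple objects, and $\C$ is finite. Now (6) reads $L(\one)^*\cong L(\one)^{**}$ in the rigid category $\Z(\C)$, which gives (5).
\end{proof}

\section{Characterizations of unimodularity, II. Infinite categories}\label{sec:infinite}

\subsection{General assumptions}

In this section $\C$ satisfies \eqref{eq:env} and $\End(\one)=k$. We abbreviate
\[
F=L(\one),\qquad \sigma=\sigma_F,\qquad \partial=\partial_\one,\qquad \eta=\eta_\one .
\]

\subsection{Cointegrals}

Let $J(X)=\Hom(\one,X)\cdot\one\subset X$ be the sum of all copies of $\one$ in $X$. For $V\in\hC$, formula \eqref{eq:Yoneda} identifies $\Theta(V\ot J)$ with $V$. The universal natural transformation is then
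\[
t_{V,X}:V\ot J(X)\to X\ot V,\qquad t_{V,X}(V\ot g)=g\ot V\quad\text{for } g:\one\to X .
\]
The functor $\Theta$ sends the inclusion $V\ot J\subset H_V$ to $\eta_V$. In particular, $\eta_V$ is monic.

For finite categories, the next lemma should be compared with the characterization of trivial objects in \cite{Sh3}, and the notion of cointegral below with \cite{Sh3,Sh4}.

\begin{lemma}\label{lem:trivial}
For $X\in\C$, the equalizer of $\partial(X)$ and $X\ot\eta$ is $J(X)$.
\end{lemma}

\begin{proof}
These equalizers form a subobject $E\subset H_\one$ in $\Lx$, and $J\subset E$ by naturality. The inclusion $\Theta(E)\to F$ corresponds under \eqref{eq:Theta} to $\partial|_E=((-)\ot\eta)|_E$, so it factors through $\eta$. Thus $\Theta(E)=\Theta(J)$. As $\Theta$ is exact and faithful, $E=J$.
\end{proof}

A \emph{cointegral based on} $W\in\hC$ is a natural transformation $z_X:W\ot X\to X$ ($X\in\C$) with values in $J(X)$. The functor $W\mapsto\Nat(H_W,J)$ takes colimits to limits. So there is an object $D\in\hC$ with a universal cointegral
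\[
\kappa_X:D\ot X\to J(X)\subset X :
\]
every cointegral based on $W$ equals $\kappa(f\ot-)$ for a unique $f:W\to D$. Taking mates, we see that
\[
D\cong\int_{X\in\C}\Hom(\one,X)\cdot X^*\cong\int_{X\in\C}\Hom(X,\one)\cdot X .
\]
This is the end in \cite[Lemma~5.4]{Sh1}, and it is the value at $\one$ of the left exact Nakayama functor $\mathbb N^{\mathrm l}$ of \cite{SS}.

\begin{lemma}\label{lem:D}
If $\C$ has enough projective objects, then $D$ is an invertible object of $\C$, isomorphic to the socle of the projective cover of $\one$. Otherwise $D=0$. In particular, $\C$ is unimodular if and only if $\Hom(\one,D)\neq0$.
\end{lemma}

\begin{proof}
The first assertion is due to Shibata and Shimizu \cite{SS}. For $\C$ with enough projective objects, they prove that $\mathbb N^{\mathrm l}$ sends a simple object to the socle of its projective cover, and that it is an autoequivalence of $\C$ with quasi-inverse of the form $X\mapsto\mathtt g\ot X^{**}$. Hence $\mathtt g$ is invertible and $\mathtt g\ot D^{**}\cong\one$.

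It remains to show that $\C$ has enough projective objects if $D\neq0$. Let $V$ be a simple subobject of $D$. The restriction $z$ of $\kappa$ to $H_V$ is non-zero, say $z_Y\neq0$. Extend $z$ and $J$ to $\hC$ by filtered colimits, and let $I\supset\one$ be an injective object of $\hC$. By naturality, $z_{I\ot Y}$ is non-zero on $V\ot Y\subset V\ot I\ot Y$. Since $J(I\ot Y)$ is a direct sum of copies of $\one$, we obtain a morphism $V\ot I\ot Y\to\one$ that is non-zero on $V\ot Y$. Its mate $f:V\ot I\to Y^*$ is non-zero on $V$, hence monic on $V$.

The injective object $V\ot I$ contains an injective hull $E$ of $V$, and $f$ is monic on $E$ because $V$ is essential in $E$. So $E\in\C$, and $P=E^*$ is a non-zero projective object. Every $X\in\C$ is a quotient of the projective object $P\ot{}^*P\ot X$.
\end{proof}

\subsection{The norm map}

For $M\in\Z$ and $V\in\hC$, let $r_{M,V}:M\ot R(V)\to R(M\ot V)$ be the morphism in $\Z$ with $\varepsilon_{M\ot V}\,r_{M,V}=M\ot\varepsilon_V$. Given $W\in\hC$, we call a natural transformation $\theta:L(-\ot W)\to R$ \emph{$\Z$-linear} if
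\[
\theta_{M\ot V}=r_{M,V}\,(M\ot\theta_V)\,p_{M,V\ot W}\qquad(M\in\Z,\ V\in\hC).
\]
Define the \emph{norm map}
\[
\nu_V:L(V\ot D)\to R(V)\qquad\text{by}\qquad\varepsilon_V\,\nu_V=\Theta(V\ot\kappa):T(V\ot D)\to V .
\]
For vector spaces graded by a group $G$, the morphism $\nu_\one$ is the inclusion of the finitely supported functions on $G$ into all functions.

\begin{theorem}\label{thm:norm}
The norm map has the following properties.
\begin{enumerate}
\item $\nu_V$ is monic for all $V\in\hC$.
\item $\nu$ is invertible if and only if $\C$ is finite.
\item For $W\in\hC$, the map $f\mapsto\nu\circ L(-\ot f)$ is a bijection from $\Hom(W,D)$ onto the space of $\Z$-linear natural transformations $L(-\ot W)\to R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem:D} we may assume that $D$ is invertible, so that $\kappa\ne0$. Let $M=\ker\nu_V$. Then $M\subset\ker\Theta(V\ot\kappa)=\Theta(\ker(V\ot\kappa))$, so $V\ot\kappa$ vanishes on $\supp(M)$. By Lemma~\ref{lem:key} and the invertibility of $D$, we have $\supp(M)=H_{V'\ot D}$ for some $V'\subset V$. Hence $V'\ot\kappa=0$. This forces $V'=0$, and so $M=0$.

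(2) If $\nu_\one$ is invertible, then $\one\subset R(\one)\cong L(D)$, and $\C$ is finite by Lemma~\ref{lem:finite}. Conversely, let $\C$ be finite. For $V\in\C$, the source and target of the monomorphism $\nu_V$ have the same finite length by Theorem~\ref{thm:Sh}(2), so $\nu_V$ is invertible. Both functors preserve filtered colimits, so the same holds for all $V\in\hC$.

(3) By adjunction and \eqref{eq:Theta}, natural transformations $\theta:L(-\ot W)\to R$ correspond bijectively to families
\[
\beta_{V,X}=(X\ot\varepsilon_V\theta_V)\,\partial_{V\ot W}(X):V\ot W\ot X\to X\ot V
\]
natural in $V\in\hC$ and $X\in\C$. By \eqref{eq:p}, $\theta$ is $\Z$-linear if and only if
\begin{equation}\label{eq:linear}
\beta_{M\ot V,X}=(\sigma_M(X)\ot V)(M\ot\beta_{V,X}).
\end{equation}
For $\theta=\nu\circ L(-\ot f)$ we have $\beta_{V,X}=t_{V,X}(V\ot z_X)$, where $z=\kappa(f\ot-)$. This family satisfies \eqref{eq:linear}, because $\sigma_M(X)(M\ot g)=g\ot M$ for $g:\one\to X$. Also $\beta_{\one,X}=z_X$, so $\theta$ determines $f$.

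Conversely, let $\beta$ satisfy \eqref{eq:linear}, and put $z_X=\beta_{\one,X}$. Naturality along $\eta_V$, followed by \eqref{eq:linear} for the pair $(L(V),\one)$ and by \eqref{eq:partial}, gives
\[
(X\ot\eta_V)\,\beta_{V,X}=\beta_{L(V),X}(\eta_V\ot W\ot X)=\partial_V(X)(V\ot z_X).
\]
For $V=\one$ this shows that $z$ is a cointegral, by Lemma~\ref{lem:trivial}. So $z=\kappa(f\ot-)$ for some $f$. Since $\eta_V$ is monic, the same formula shows that $z$ determines $\beta$. Hence $\theta=\nu\circ L(-\ot f)$.
\end{proof}

\subsection{Pairings on the coend}

The object $F$ is a coalgebra in $\Z$. Its comultiplication $\Delta$ and counit $e$ are the morphisms in $\Z$ determined by $\Delta\eta=\eta\ot\eta$ and $e\eta=\id_\one$.

A \emph{pairing} is a morphism $b:F\ot F\to\one$ in $\Z$. By Lemma~\ref{lem:dual} and \eqref{eq:Theta}, giving $b$ is the same as giving any one of the following:
\begin{itemize}
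\item the associated morphism $\hat b:F\to F^\vee\cong R(\one)$ in $\Z$;
\item the morphism $\lambda=\varepsilon_\one\hat b=b(F\ot\eta):F\to\one$ in $\hC$;
\item the natural endomorphism $z_X=(X\ot\lambda)\,\partial(X)$ of $\id_\C$.
\end{itemize}
We call $b$ \emph{non-degenerate} if $\hat b$ is monic, \emph{symmetric} if $b\,\sigma(F)=b$, and \emph{balanced} if
\begin{equation}\label{eq:balanced}
(F\ot b)(\Delta\ot F)=(b\ot F)(F\ot\Delta).
\end{equation}
As for ordinary coalgebras \cite{Lin}, $F$ is \emph{co-Frobenius} if it has a non-degenerate balanced pairing.

\begin{lemma}\label{lem:pairing}
Let $b$, $\lambda$ and $z$ correspond as above.
\begin{enumerate}
\item $b$ is balanced if and only if $z$ is a cointegral.
\item $b$ is symmetric if and only if $z_{X^*}=(z_X)^*$ for all $X\in\C$.
\item A non-zero balanced pairing is non-degenerate and symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
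(1) By Lemma~\ref{lem:dual}(1), a morphism in $\Z$ with source $F\ot F$ is determined by its composite with $F\ot\eta$. So \eqref{eq:balanced} is equivalent to
\begin{equation}\label{eq:coint}
(F\ot\lambda)\Delta=\eta\lambda .
\end{equation}
Since $\Delta$ is a morphism in $\Z$, \eqref{eq:partial} gives $(X\ot\Delta)\partial(X)=(\partial(X)\ot F)\partial(X)$. Under \eqref{eq:Theta}, equation \eqref{eq:coint} therefore becomes $\partial(X)z_X=(X\ot\eta)z_X$. Now apply Lemma~\ref{lem:trivial}.

(2) The pairing $b\,\sigma(F)$ corresponds to $\lambda'=b\,\sigma(F)(F\ot\eta)=b(\eta\ot F)$. Let $z'$ be the associated endomorphism of $\id_\C$. As $b$ is a morphism in $\Z$,
\[
(X\ot b)(\sigma(X)\ot F)=(b\ot X)(F\ot\sigma(X)^{-1}).
\]
Composing with $\eta\ot X\ot\eta$ gives $z_X=(\lambda'\ot X)\,\sigma(X)^{-1}(X\ot\eta)$. Replacing $X$ by $X^*$ and using \eqref{eq:inverse}, we obtain $z_{X^*}=(z'_X)^*$. The claim follows, since $b$ is symmetric if and only if $z'=z$.

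(3) By (1), $z=\kappa(f\ot-)$ for a non-zero $f:\one\to D$, which is invertible by Lemma~\ref{lem:D}. So $\hat b=\nu_\one L(f)$ is monic by Theorem~\ref{thm:norm}. Let $\mu:F\ot F\to F$ be the common value of the two sides of \eqref{eq:balanced}. By \eqref{eq:coint},
\[
\lambda\mu=b\,(F\ot(F\ot\lambda)\Delta)=\lambda\ot\lambda .
\]
Naturality of $\sigma$ gives $(\lambda\ot\lambda)\,\sigma(F)=\lambda\ot\lambda$. Thus the morphisms $\hat b\mu\,\sigma(F)$ and $\hat b\mu$ of $\Z$ have the same composite with $\varepsilon_\one$, and so they are equal. As $\hat b$ is monic, $\mu\,\sigma(F)=\mu$. Hence $b=e\mu$ is symmetric.
\end{proof}

The next lemma lets us dispense with the balancing condition. Its first step is a categorical form of the fact that the Nakayama automorphism of a Frobenius algebra fixes the center.

\begin{lemma}\label{lem:obstruction}
Suppose that $\C$ has enough projective objects. If there is a non-degenerate pairing $b$ such that $z_{X^{**}}=(z_X)^{**}$ for all $X\in\C$, then $D\cong\one$.
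\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{eq:zD}
z_{D\ot Y}=D\ot z_Y\qquad(Y\in\C).
\end{equation}
By hypothesis, the endomorphisms ${}^*(z_{X^*})$ and $(z_{{}^*X})^*$ of $X$ coincide. Denote them by $\bar z_X$. Let $f:A\ot X\to\one$ and $g:\one\to Y\ot X$ be morphisms in $\C$. Naturality of $z$ with respect to their mates $A\to X^*$ and ${}^*X\to Y$ gives
\[
f(z_A\ot X)=f(A\ot\bar z_X),\qquad(z_Y\ot X)g=(Y\ot\bar z_X)g .
\]
The morphism $\kappa_{Y\ot X}$ is a finite sum of composites $gf$ of this kind, with $A=D\ot Y$. Using also the naturality of $\kappa$, we find
\begin{align*}
\kappa_{Y\ot X}(z_{D\ot Y}\ot X)&=\kappa_{Y\ot X}(D\ot Y\ot\bar z_X)=(Y\ot\bar z_X)\,\kappa_{Y\ot X}\\
&=(z_Y\ot X)\,\kappa_{Y\ot X}=\kappa_{Y\ot X}(D\ot z_Y\ot X).
\end{align*}
So $h=z_{D\ot Y}-D\ot z_Y$ satisfies $\kappa_{Y\ot X}(h\ot X)=0$ for all $X$. For its mate $h':D\ot Y\ot{}^*Y\to D$ we get
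\[
\kappa_X(h'\ot X)=(\ev_{{}^*Y}\ot X)\,\kappa_{Y\ot{}^*Y\ot X}\,(h\ot{}^*Y\ot X)=0 .
\]
By the universal property of $\kappa$, $h'=0$. This proves \eqref{eq:zD}.

Since $D$ is invertible, $\partial(D)-D\ot\eta=D\ot u$ for some $u:\one\to F$ in $\hC$. Let $\tilde u:F\to F$ be the morphism in $\Z$ with $\tilde u\eta=u$. By \eqref{eq:sigma}, \eqref{eq:partial} and \eqref{eq:zD},
\begin{align*}
D\ot\big((Y\ot\lambda\tilde u)\,\partial(Y)\big)&=D\ot\big((Y\ot\lambda)\,\sigma(Y)(u\ot Y)\big)\\
&=z_{D\ot Y}-D\ot z_Y=0
\end{align*}
for all $Y\in\C$. Hence $\lambda\tilde u=0$, that is, $\hat b\tilde u=0$. Non-degeneracy gives $\tilde u=0$, so $\partial(D)=D\ot\eta$. By Lemma~\ref{lem:trivial}, the simple object $D$ equals $J(D)$, and so $D\cong\one$.
\end{proof}

\subsection{The second main theorem}

\begin{theorem}\label{thm:B}
Let $\C$ be a tensor category satisfying \eqref{eq:env} and $\End(\one)=k$. The following are equivalent.
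\begin{enumerate}
\item[(a)] $\C$ is unimodular.
\item[(b)] There is a non-zero $\Z$-linear natural transformation $L\to R$.
\item[(c)] The coalgebra $L(\one)$ in $\Z$ is co-Frobenius.
\end{enumerate}
If $\C$ has enough projective objects, one may add:
\begin{enumerate}
\item[(d)] $L(\one)$ has a non-degenerate symmetric pairing.
\end{enumerate}
If moreover $(-)^{**}\cong\id_\C$ as functors, one may add:
\begin{enumerate}
\item[(e)] $L$ is isomorphic to a subfunctor of $R$.
\item[(f)] $L(\one)$ is isomorphic to a subobject of $L(\one)^\vee$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:norm}(3) and Lemma~\ref{lem:pairing}(1), the space of $\Z$-linear natural transformations $L\to R$ and the space of balanced pairings are both isomorphic to $\Hom(\one,D)$. So (a), (b) and (c) are equivalent by Lemmas~\ref{lem:D} and~\ref{lem:pairing}(3). They imply (d) by Lemma~\ref{lem:pairing}(3), and (e) by Theorem~\ref{thm:norm}(1). Also (e) implies (f), because $R(\one)\cong L(\one)^\vee$.

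Now let $\C$ have enough projective objects. For a symmetric pairing, Lemma~\ref{lem:pairing}(2) gives $z_{X^{**}}=(z_X)^{**}$. So (d) implies (a) by Lemma~\ref{lem:obstruction}. If $j_X:X\to X^{**}$ is a natural isomorphism, then $z_{X^{**}}=j_Xz_Xj_X^{-1}=(z_X)^{**}$ for every natural endomorphism $z$ of $\id_\C$. In that case (f) implies (a) by the same lemma.
\end{proof}

The isomorphism $j$ need not be monoidal. In a braided category one can take the Drinfeld isomorphism.

\section{Examples. The role of the hypotheses}\label{sec:examples}

For an affine group scheme $G$ and $\C=\Rep(G)$, the category $\Z$ consists of the $\Oo(G)$-modules that are equivariant for conjugation; see \cite[\S2]{ES}. In this case $L(V)=\Oo(G)\ot V$, and $\partial(X)$ is the coaction on $X$.

\subsection{The hypotheses of Theorem~\ref{thm:A}}

\begin{example}[Assumption \eqref{eq:env} is needed]
Let $K\ne k$ be a finite purely inseparable extension of $k$. Let $\C$ be the category of finite-dimensional modules over $I=K\ot_kK$, regarded as $K$-bimodules, with tensor product $\ot_K$. The algebra $I$ is local and self-injective. So $\C$ is a finite tensor category whose only simple object is $\one$, and it is unimodular.

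Suppose that $L\cong R$. Then $L$ is exact, so $U$ preserves injective objects. Hence $UR(I)$ is injective. It is non-zero, as $\Hom_\Z(\one,R(I))\cong\Hom(\one,I)$, so it contains a copy of $I$. But the two actions of $K$ on an object of $\Z$ coincide, by naturality of the half-braiding with respect to $\End(\one)=K$, whereas they differ on $I$. Thus (1) holds and (2) fails.
\end{example}

\begin{example}[Projective objects are needed for (4) and (6)]
Let $k=\mathbb F_p$, and let $\C=\Rep(G)$ for the pro-$p$ group $G=\mathbb Z_p\rtimes(1+p\mathbb Z_p)$. Only the identity element of $G$ has an open centralizer. We claim that every morphism $\phi:\Oo(G)\to W$ with $W\in\C$ factors through evaluation at the identity. The argument is the orbit count used for centers of Iwasawa algebras \cite{Ar}.

Let $N$ be any open normal subgroup acting trivially on $W$, and let $Y\ne N$ be a coset of $N$. Then $N$ acts on $Y$ by conjugation without fixed points. By compactness, it also has no fixed points on $Y/N'$ for some open normal subgroup $N'\subset N$ of $G$. All orbits in $Y/N'$ then have length divisible by $p$, so $\phi$ kills the characteristic function of $Y$. This proves the claim.

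For $X,V\in\C$ it follows that $\Hom(X,UR(V))\cong\Hom(\Oo(G)\ot X,V)\cong\Hom(X,V)$. So $\varepsilon_V$ is invertible, and $R(V)$ is $V$ with the half-braiding given by the symmetry of $\C$. Hence (4) and (6) hold, although $\C$ is not finite.
\end{example}

\begin{example}[The condition $\Hom_\Z(R(\one),\one)\neq0$]
Let $G$ be an infinite locally finite group, and let $\C$ be the category of finite-dimensional $G$-graded vector spaces. Objects of $\Z$ concentrated in the trivial degree are representations of $G$, and $R(\one)$ is the space $k^G$ of all functions on $G$. The delta function at the identity is not of the form $\sum_{i=1}^n(g_i-1)f_i$, as one sees by summing over the finite subgroup generated by the $g_i$. So $k^G$ has a non-zero invariant linear form. Thus $\Hom_\Z(R(\one),\one)\ne0$, although the semisimple category $\C$ is not finite.
\end{example}

\subsection{The hypotheses of Theorem~\ref{thm:B}}

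\begin{example}[Projective objects are needed for (d)--(f)]
Let $k$ have characteristic zero, and let $\C=\Rep(\mathbb G_a)$. Its objects are finite-dimensional spaces with a nilpotent operator $t$, and it has no non-zero projective object. Here $F=k[x]$, and $\lambda$ corresponds to $z=\sum_n\lambda(x^n)t^n/n!$. Take $z=\exp(t^2)$. This series is even, so the pairing is symmetric by Lemma~\ref{lem:pairing}(2). It satisfies no non-trivial linear differential equation with constant coefficients, so $\ker\lambda$ contains no non-zero ideal. Hence the morphism $L(V)\to R(V)$ induced by $\lambda\ot V$ is monic for every $V$. Thus (d), (e) and (f) hold, while (a) fails.
\end{example}

\begin{example}[Condition (f) does not imply (a), even with enough projective objects]
Let $k$ be algebraically closed of characteristic $p>0$. Let $G^\circ=(\alpha_p\times\alpha_p)\rtimes\mathbb G_m$, with coordinates $(a,b,t)$, where $t\cdot(a,b)=(ta,t^{-1}b)$. Let $G=G^\circ\rtimes\{1,w\}$, where $w$ acts by $(a,b,t)\mapsto(b,a,t^{-1})$. Let $K\subset G^\circ$ be the subgroup $b=0$. Then $A=\Oo(G/K)$ is a finite-dimensional algebra in $\Rep(G)$.

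Define $\C$ to be the category of $A$-bimodules in $\Rep(G)$, with tensor product $\ot_A$. Equivariant $A$-modules are vector bundles on $G/K$, so $\C$ is rigid. Also $\End(\one)=A^G=k$. Taking the fiber at the base point of the first factor of $G/K\times G/K$ identifies $\C$ with the category of $K$-equivariant coherent sheaves on $G/K$.

The scheme $G/K$ has two components. The first is $G^\circ/K=\operatorname{Spec}k[b]/(b^p)$. Equivariant sheaves on it are graded modules over $k[x,b]/(x^p,b^p)$, where $x$ spans the Lie algebra of $\alpha_p\subset K$ and $\deg x=\deg b=1$. The unit object is $k$ in degree $0$, and the socle of its projective cover lies in degree $2p-2$. The second component is a single $K$-orbit with stabilizer $\mathbb G_m$, so it contributes a semisimple category. Hence $\C$ has enough projective objects and is not unimodular.

We use Schauenburg's theorem \cite{Sch}. It applies to a cocomplete abelian monoidal category whose tensor product is exact and preserves colimits, and to a faithfully flat algebra $A$ in it. It states that $M\mapsto A\ot M$ is an equivalence from the center of the category to the center of the category of $A$-bimodules. So $\Z$ is the category of conjugation-equivariant $\Oo(G)$-modules. In the above description of $\C$, the functor $U$ restricts the group action to $K$ and the scalars to $\Oo(G/K)\subset\Oo(G)$.

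Conjugation by $(a',b',1)$ sends $(a,b,t)$ to $(a+(1-t)a',\,b+(1-t^{-1})b',\,t)$. Therefore $G^\circ$-equivariant $\Oo(G^\circ)$-modules are graded modules over the $k[t^{\pm1}]$-algebra $B$ with generators $x,b$ of degree $1$ and $y,a$ of degree $-1$, and relations
\[
a^p=b^p=x^p=y^p=0,\qquad[x,a]=1-t,\qquad[y,b]=1-t^{-1},
\]
all other pairs of generators commuting. The element $w$ interchanges $a$ with $b$, $x$ with $y$, and $t$ with $t^{-1}$. For $M\in\Z$, a morphism $\one\to UM$ is a vector of degree $0$, supported on $G^\circ$ and killed by $x$ and $b$. Hence
\[
L(\one)=N\oplus wN,\qquad N=B/(Bx+Bb)=k[t^{\pm1},a,y]/(a^p,y^p).
\]
On $N$, the element $x$ acts as $(1-t)\,\partial/\partial a$ and $b$ acts as $(t^{-1}-1)\,\partial/\partial y$.

Let $\pi:N\to k[t^{\pm1}]$ be the map setting $a=y=0$. Define $\lambda(n+wn')$ to be the coefficient of $t^0$ in $\pi(n')$. The form $\lambda$ vanishes in non-zero degrees. It also vanishes on the images of $x$ and $b$, because $x\,wN=w\,yN$ and $b\,wN=w\,aN$. So it is a morphism $UL(\one)\to\one$.

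Let $M$ be a non-zero subobject of $L(\one)$ in $\Z$. Since $M$ is $w$-stable, its projection to $wN$ is $wN'$ for a non-zero $B$-submodule $N'\subset N$. If $a^iy^j$ has coefficient $c(t)\neq0$ in $n'\in N'$, then
\[
\pi(x^ib^jn')=i!\,j!\,(1-t)^i(t^{-1}-1)^j\,c(t)\ne0 ,
\]
as $i,j<p$. So $\pi(N')$ is a non-zero ideal of $k[t^{\pm1}]$, and $\lambda(M)\neq0$. The morphism $L(\one)\to R(\one)\cong L(\one)^\vee$ induced by $\lambda$ is therefore monic, and (f) holds. In particular, symmetry cannot be omitted from (d).
\end{example}

\end{document}
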